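\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{A Short Proof of the Daisy Bloom Filter Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A filter stores a superset of a given set $S$ and saves space by accepting some keys outside $S$. Bercea, Houen and Pagh studied filters whose $n$ keys and whose queries come from known distributions. They defined a quantity $\LB$ and proved that every such filter needs at least $\LB-1-6n$ bits in expectation, even if it may fail on a small fraction of the inputs. Their proof builds a code that treats several classes of keys separately.

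We give a short proof that constructs no code and treats all keys alike. It assigns one weight to each key, observes that the keys accepted by a filter have expected total weight at most $3$, and applies the inequalities of Kraft and Jensen. The loss improves from $6n$ to $n\log_2 6<2.59n$. The formula for the weights also leads to short proofs of the two accompanying upper bounds.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the space lower bound of Bercea, Houen and Pagh~\cite{BHP} for filters with known input and query distributions. A filter for a set $S$ must accept every key of $S$ and may accept other keys with small probability. In the worst case, a false positive probability of $\eps$ costs about $n\log(1/\eps)$ bits for $n$ keys from a large universe~\cite{Carter}.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.} When the distributions are known, a filter can do better by spending fewer bits on keys that are often present or seldom queried. The lower bound of~\cite{BHP} says how much better.

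\paragraph{The model.}
Let $\calP=(p_x)$ and $\calQ=(q_x)$ be distributions on a countable universe $\UU$ of size $u$, and let $0<\eps<1$. The input is $S=\{x_1,\dots,x_n\}$, where the $x_i$ are independent samples from $\calP$. We denote this input distribution by $\calP_n$.

\begin{definition}[\cite{BHP}]
A randomized data structure is a \emph{$(\calQ,\eps)$-filter for $S$} if it accepts each $x\in S$ with probability $1$ and
\[
\sum_{x\in\UU\setminus S}q_x\cdot\Pr[x\text{ is accepted}]\le\eps .
\]
Here $S$ is fixed, and probabilities refer to the randomness of the data structure.
\end{definition}

\paragraph{The cost of a key.}
Bercea, Houen and Pagh charge the key $x$ the following number of bits:
\[
k_x\triangleq
\begin{cases}
0 & \text{if $p_x>1/n$ or $q_x\le\eps p_x$},\\
\log(q_x/(\eps p_x)) & \text{if $\eps p_x<q_x\le\min\{p_x,\eps/n\}$},\\
\log(1/\eps) & \text{if $q_x>p_x$ and $p_x\le\eps/n$},\\
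\log(1/(np_x)) & \text{if $q_x>\eps/n$ and $\eps/n<p_x\le1/n$}.
\end{cases}
\]
The expected total charge is\footnote{The factor $n$ is missing from the displayed definition in the introduction of~\cite{BHP}, but is present in the proofs there. Including it makes the lower bound stronger.}
\[
\LB=\LB(\calP_n,\calQ,\eps)\triangleq n\sum_{x\in\UU}p_xk_x=\E_{\calP_n}\Big[\sum_{i=1}^n k_{x_i}\Big].
\]

\subsection{Our Contributions}

We work with the \emph{weight} $w_x\triangleq p_x2^{k_x}$ in place of $k_x$. The four cases then become one formula:
\begin{equation}\label{eq:w}
w_x=\max\Big\{p_x,\ \min\Big\{\frac{q_x}{\eps},\ \frac{p_x}{\eps},\ \frac1n\Big\}\Big\}.
\end{equation}

\paragraph{The lower bound.}
Our main result is a new proof of the main theorem of~\cite{BHP}, with a better constant.

\begin{theorem}[Lower bound -- simplified]\label{thm:intro}
Suppose that an algorithm $A$ produces a $(\calQ,\eps)$-filter $A(S)$ for every $S$ outside a family of inputs of probability at most $1/\log u$. Then
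\[
\E_{\calP_n,A}\big[|A(S)|\big]\ \ge\ \LB-1-n\log 6\ \ge\ \LB-1-6n .
\]
\end{theorem}

The proof has two steps. First, by~\eqref{eq:w}, a key weighs at most $p_x+1/n$ and also at most $p_x+q_x/\eps$. Using the former bound for the keys of $S$ and the latter for the false positives shows that the accepted keys have expected weight at most $3$. Second, if the accepted keys have weight $W$, then the input sequences made of such keys have total product weight $W^n$. Summing over the states of the filter with Kraft's inequality turns this into the theorem.

The proof in~\cite{BHP} splits the universe into five parts, designs a code with four rules, bounds the code length part by part, estimates the entropy of the exceptional inputs, and compares the total with the entropy of $\calP_n$. None of these steps is needed here. We use the four cases of $k_x$ only to check~\eqref{eq:w}, which could equally serve as the definition.

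\paragraph{The upper bounds.}
The lower bound is complemented in~\cite{BHP} by two constructions. To cover the whole result, we prove these bounds as well, under the standing assumptions of that paper (see Sec.~\ref{sec:prelim}).

\begin{theorem}[Upper bounds -- simplified]
If $n\sum_xp_xq_x\le\eps$, then each of the following is a $(\calQ,\eps)$-filter with high probability over $S\sim\calP_n$:
\begin{itemize}
\item a filter with $(1+o(1))\cdot\LB+O(n)$ bits and worst-case constant time operations;
\item a Daisy Bloom filter with $\log(e)\cdot\LB+O(n)$ bits and at most $\ceil{\log(1/\eps)}$ probes per operation.
\end{itemize}
\end{theorem}

The designs are those of~\cite{BHP} with adjusted parameters. Formula~\eqref{eq:w} replaces the case analysis of the false positive rate. Additive slack in the capacities removes the distinction between rare and frequent classes, as well as the need for $\LB$ to be large.

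\subsection{Related Work}

Bloom filters were introduced in~\cite{Bloom}, and Bruck, Gao and Jiang~\cite{BGJ} let the number of hash functions depend on the key.

\paragraph{Lower bounds.}
The closest work is~\cite{BHP}, which contains the only earlier proof of their bound that we know. The model and the values $k_x$ come from there. So does the idea of paying for members through $|S|\le n$ and for non-members through the false positive rate, which appears there class by class. In hindsight, their code within each class is based on probabilities proportional to $w_x$. Our contribution is to use one weight on the whole universe, after which the classes, the code and the entropy calculations can be dropped.

Our second step is a weighted form of the counting argument of Carter et al.~\cite{Carter} (see also~\cite{DP}), who bound the number of inputs that one state of a filter can serve. The combination of Kraft's and Jensen's inequalities is the textbook route to the converse of the source coding theorem~\cite{CT}. Morin, Mulzer and Reddad~\cite{MMR} explain how Kraft's condition can replace explicit codes in encoding arguments. Sharper bounds are known in the uniform setting, for example those of Li et al.~\cite{Chained} and the rate-distortion theorem of Guo and Li~\cite{GL}. They do not treat non-uniform $\calP$ and $\calQ$.

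\paragraph{Constructions.}
Like~\cite{BHP}, we use an ordinary space-efficient filter~\cite{ANS,BE} as a component of the first construction. Controlling the fraction of ones in a Bloom filter by bounded differences is standard; see Mitzenmacher~\cite{Mitz}.

\subsection{Paper Organization}

Sec.~\ref{sec:prelim} fixes conventions and verifies~\eqref{eq:w}. Sec.~\ref{sec:lb} proves the lower bound. Secs.~\ref{sec:filter} and~\ref{sec:daisy} treat the two upper bounds and are not needed for the lower bound.

\section{Preliminaries}\label{sec:prelim}

Subscripts $\calP_n$ and $A$ indicate whether an expectation is over the input or over the randomness of the algorithm. An expectation without subscript is over both.

A state of the data structure is called an \emph{instance}. An instance $J$ is a string of $|J|$ bits and determines the set $\UU_J$ of keys that it accepts. We allow $\UU_J$ to depend also on the random bits of the algorithm, which are independent of $S$ and are not counted in the size. As in the encoding argument of~\cite{BHP}, instances are self-delimiting: once the random bits are fixed, no instance is a prefix of another. Kraft's inequality~\cite{CT} then gives
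\begin{equation}\label{eq:kraft}
\sum_J 2^{-|J|}\le1 .
\end{equation}
Sec.~\ref{sec:remarks} explains what happens without this convention.

\begin{observation}
Formula~\eqref{eq:w} holds for every $x\in\UU$, and $0\le k_x\le\log(1/\eps)$.
\end{observation}
\begin{proof}
In the first case of the definition of $k_x$, the minimum in~\eqref{eq:w} is at most $p_x$. In the second, third and fourth case, it is at least $p_x$ and equals $q_x/\eps$, $p_x/\eps$ and $1/n$, respectively. This proves~\eqref{eq:w}. Hence $p_x\le w_x\le p_x/\eps$, which bounds $k_x$ if $p_x>0$. If $p_x=0$, then $k_x$ is $0$ or $\log(1/\eps)$.
\end{proof}

\paragraph{Setting for the upper bounds.}
In Secs.~\ref{sec:filter} and~\ref{sec:daisy} only, we assume as in~\cite{BHP} that $n$ is large, that $u$ is polynomial in $n$, and that $b\triangleq\ceil{\log(1/\eps)}=O(\log n)$. The distributions are known in advance, an oracle supplies $k_x$ in constant time, and the Bloom filter has access to fully random hash functions. We also use the bounded differences inequality~\cite{McD}: if $f$ is a function of $t$ independent variables, and changing one of them changes $f$ by at most $d$, then for all $s>0$,
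\begin{equation}\label{eq:mcd}
\Pr\big[f>\E[f]+s\big]\le\exp\big(-2s^2/(td^2)\big).
\end{equation}

\section{The Lower Bound}\label{sec:lb}

We prove the following statement, which allows any probability of failure. Taking $\delta\le1/\log u$ gives Thm.~\ref{thm:intro}.

\begin{theorem}\label{thm:lb}
Let $\calT$ be a family of subsets of $\UU$ and let $\delta=\Pr_{\calP_n}[S\notin\calT]$. If $A(S)$ is a $(\calQ,\eps)$-filter for every $S\in\calT$, then
\[
\E_{\calP_n,A}\big[|A(S)|\big]\ \ge\ \LB-1-n\log3-\delta n\log\min\{u,1/\eps\}.
\]
\end{theorem}

\begin{proof}
Add one extra instance, of size $0$, that accepts every key. This raises the bound in~\eqref{eq:kraft} to $2$. Let $I$ be $A(S)$ if $S\in\calT$, and the extra instance otherwise. Then $|I|\le|A(S)|$, and $S\subseteq\UU_I$ with probability $1$. For an instance $J$, put $W_J\triangleq\sum_{x\in\UU_J}w_x$.

\medskip\noindent\emph{Step 1: the accepted keys are light.}
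By~\eqref{eq:w}, we have $w_x\le p_x+1/n$ and $w_x\le p_x+q_x/\eps$. So for every $S\in\calT$,
\[
\E_A[W_I]\ \le\ \sum_{x\in\UU}p_x+\frac{|S|}{n}+\frac1\eps\,\E_A\Big[\sum_{x\in\UU_I\setminus S}q_x\Big]\ \le\ 3 .
\]
Also $w_x\le\min\{1,p_x/\eps\}$, so $W_I\le\min\{u,1/\eps\}$ always. Jensen's inequality, applied conditionally on $S\in\calT$, now gives
\begin{equation}\label{eq:light}
\E[\log W_I]\ \le\ \log3+\delta\log\min\{u,1/\eps\}.
\end{equation}

\medskip\noindent\emph{Step 2: light instances are long.}
Consider the random variable
\[
Z\triangleq 2^{-|I|}\,W_I^{-n}\prod_{i=1}^n2^{k_{x_i}} .
\]
Fix the random bits of $A$. A sequence $(x_1,\dots,x_n)$ has probability $\prod_ip_{x_i}$, and it can produce the instance $J$ only if it lies in $(\UU_J)^n$. Since $p_x2^{k_x}=w_x$, summing over the instances $J$ that occur with positive probability (these have $W_J>0$) gives
\[
\E_{\calP_n}[Z]\ \le\ \sum_J2^{-|J|}\,W_J^{-n}\sum_{(x_1,\dots,x_n)\in(\UU_J)^n}\ \prod_{i=1}^nw_{x_i}\ =\ \sum_J2^{-|J|}\ \le\ 2 .
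\]
Thus $\E[Z]\le2$, and Jensen's inequality yields\footnote{We may assume that $\E[|I|]$ is finite. As $k_x$ is bounded and $W_I\le1/\eps$, the expectation of $\log Z$ may then be taken term by term.}
\[
1\ \ge\ \E[\log Z]\ =\ \LB-\E\big[|I|\big]-n\,\E[\log W_I].
\]
Together with~\eqref{eq:light}, this is the theorem.
\end{proof}

\subsection{Remarks}\label{sec:remarks}

Step 1 needs the false positive rate to be at most $\eps$ only on average over the inputs in $\calT$. The theorem therefore also holds for filters with this weaker guarantee.

Suppose next that instances are arbitrary strings whose lengths are known for free. The adjusted sizes $|J|+2\log(|J|+2)$ satisfy~\eqref{eq:kraft}, because $\sum_{t\ge0}(t+2)^{-2}<1$, so the proof applies to them. Either $\E[|A(S)|]\ge\LB$, or by concavity the adjustment has mean at most $2\log(\LB+2)$. Under the hypothesis of Thm.~\ref{thm:intro}, we get
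\[
\E\big[|A(S)|\big]\ge\LB-1-n\log6-2\log(\LB+2).
\]
This is still at least $\LB-1-6n$ whenever $\LB+2\le3^n$.

Some such restriction is necessary, so the self-delimiting convention is part of the original theorem as well. Take $n=1$, let $\UU$ be the set of binary strings of length less than $L$, and set $p_x=q_x=2^{-|x|}/L$ and $\eps=2^{-L}/L$. Then $k_x=|x|+\log L$. Storing the key itself takes $\LB-\log L$ bits on average, which is below $\LB-7$ for $L>128$.

\section{Space-Efficient Filter}\label{sec:filter}

\begin{theorem}\label{thm:filter}
Assume that $n\sum_xp_xq_x\le\eps$. There are a family $\calT$ with $\Pr_{\calP_n}[S\notin\calT]\le(b+1)e^{-2n/b^4}$ and a data structure such that:
\begin{itemize}
\item it uses $(1+o(1))\cdot\LB+O(n)$ bits;
\item its queries and insertions take constant time in the worst case;
\item for every $S\in\calT$, it is a $(\calQ,\eps)$-filter for $S$, and it fails only with polynomially small probability over its own randomness.
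\end{itemize}
\end{theorem}

\subsection{Construction}

We use the ordinary filter of Bercea and Even~\cite[Thm.~1]{BE}. Its parameters are a capacity $N$, a universe of size $u'$ polynomial in $N$, an error $\eta\ge N/u'$, and any constant $c$. It occupies $(1+o(1))N\log(1/\eta)+O(N)$ bits and has false positive probability at most $\eta$. Over polynomially many operations it overflows with probability at most $N^{-c}$, and otherwise each operation takes constant time.

For $2\le j\le b+2$, let
\[
\UU^{(j)}\triangleq\{x:\ceil{k_x}+2=j\},\qquad
N_j\triangleq\Big\lceil n\sum_{x\in\UU^{(j)}}p_x+\frac n{b^2}\Big\rceil .
\]
Operations on keys of $\UU^{(j)}$ go to an ordinary filter $\calF_j$ with capacity $N_j$ and error $2^{-j}$. We pad the universe to size $\Omega(n/\eps)$, if necessary, to meet the condition on $\eta$. Since $N_j\ge n/b^2\ge\sqrt n$, the universe is polynomial in every $N_j$. If an operation causes an overflow or exceeds its time bound, we stop it, declare \emph{failure}, and accept all later queries.

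\subsection{Analysis}

The following lemma handles the false positive rate of both constructions.

\begin{lemma}\label{lem:fp}
Assume that $n\sum_xp_xq_x\le\eps$. A data structure that accepts all of $S$, and accepts each $x\notin S$ with probability at most $(2^{-k_x}+\eps)/4$, is a $(\calQ,\eps)$-filter for $S$.
\end{lemma}
\begin{proof}
If $p_x,q_x>0$, then~\eqref{eq:w} gives $2^{-k_x}\le\max\{\eps p_x/q_x,\ \eps,\ np_x\}$, and so
\[
q_x2^{-k_x}\le\eps p_x+\eps q_x+np_xq_x .
\]
This also holds if $q_x=0$, and if $p_x=0<q_x$, where $2^{-k_x}=\eps$. Summing over $x$ gives $\sum_xq_x2^{-k_x}\le3\eps$, so the false positive rate is at most $(3\eps+\eps)/4$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:filter}]
We have $\sum_jN_j=O(n)$ and
\[
\sum_jjN_j\le n\sum_xp_x(k_x+3)+(b+2)^2\Big(\frac n{b^2}+1\Big)=\LB+O(n),
\]
which gives the space bound. The time bound holds by construction.

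Let $\calT$ consist of the sets $S$ with $|S\cap\UU^{(j)}|\le N_j$ for all $j$. By~\eqref{eq:mcd}, the number of samples in $\UU^{(j)}$ exceeds its mean by more than $n/b^2$ with probability at most $e^{-2n/b^4}$. A union bound gives the claim on $\calT$.

For $S\in\calT$, the failure probability is at most $(b+1)n^{-c/2}$. This is at most $\eps/4$ for a large enough constant $c$. A key $x\notin S$ is then accepted with probability at most $2^{-\ceil{k_x}-2}+\eps/4$, and Lemma~\ref{lem:fp} applies.
\end{proof}

\section{The Daisy Bloom Filter Analysis}\label{sec:daisy}

The filter is an array of $m$ bits, initially zero. Each key $x$ has $h_x$ independent uniform positions in the array. An insertion sets these positions to one, and a query accepts if all of them are one. We choose
\[
h_x\triangleq\min\{\ceil{k_x}+2,\,b\},\qquad M\triangleq n\sum_xp_xh_x+n,\qquad
\theta\triangleq2^{-1-3/b},\qquad m\triangleq1+\ceil{\frac{M}{-\ln(1-\theta)}} .
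\]
The analysis in~\cite{BHP} uses $k_x$ positions and ends with a false positive rate of $6\eps$. The extra positions and the slightly longer array bring the rate down to $\eps$.

\begin{theorem}
Assume that $n\sum_xp_xq_x\le\eps$. There is a family $\calT$ with $\Pr_{\calP_n}[S\notin\calT]\le e^{-2n/b^2}$ such that this Daisy Bloom filter is a $(\calQ,\eps)$-filter for every $S\in\calT$. It uses $\log(e)\cdot\LB+O(n)$ bits and probes at most $\ceil{\log(1/\eps)}$ of them per operation.
\end{theorem}

\begin{proof}
The bound on the probes is $h_x\le b$. The function $z\mapsto-1/\ln(1-z)$ is decreasing and Lipschitz on $[1/16,1/2]$, with value $\log e$ at $1/2$. The number $\theta$ lies in this interval and equals $1/2-O(1/b)$. Since $n\le M\le\min\{\LB+4n,\,2bn\}$, we get
\[
M\le m\le M\big(\log e+O(1/b)\big)+2\le\log(e)\cdot\LB+O(n).
\]

Let $\calT$ consist of the sets $S$ with $\sum_{x\in S}h_x\le M$. Applying~\eqref{eq:mcd} to $\sum_ih_{x_i}$ shows that $S\notin\calT$ with probability at most $e^{-2n/b^2}$.

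Fix $S\in\calT$ and let $\rho$ be the fraction of ones after $S$ is inserted. Then
\[
\E_A[\rho]\le1-(1-1/m)^M\le1-e^{-M/(m-1)}\le\theta .
\]
Moreover, $\rho$ depends on at most $m$ independent positions, each of which affects it by at most $1/m$. Since $2^{-1-2/b}-\theta=\Omega(1/b)$, inequality~\eqref{eq:mcd} gives, for large $n$,
\[
\Pr\nolimits_A\big[\rho>2^{-1-2/b}\big]\le e^{-\Omega(m/b^2)}\le\eps/4 .
\]
Given any array with $\rho\le2^{-1-2/b}$, a key $x\notin S$ is accepted with probability
\[
\rho^{h_x}\le2^{-h_x(1+2/b)}\le2^{-k_x-2}.
\]
The last step holds because either $h_x\ge k_x+2$, or $h_x=b$ and $h_x(1+2/b)=b+2\ge k_x+2$. Lemma~\ref{lem:fp} completes the proof.
\end{proof}

\end{document}
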